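# Tunnel number one knots of every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scharlemann proved that every tunnel number one knot of genus one is a (1,1)-knot, which settled the Goda–Teragaito conjecture. We determine what this theorem becomes in arbitrary genus. Every unknotting tunnel of a knot of genus $g\ge1$ has depth at most $2g-1$, and this is sharp for every $g$. The case $g=1$ is Scharlemann's theorem. We give a recursive description of all tunnels of each genus, and describe the genus two tunnels that are not (1,1)-tunnels. We also show that in every fixed genus $g\ge 2$, tunnel number one knots have unbounded torus bridge number. The main tool is a formula expressing the genus as a distance in a tree.

## 1. Introduction

Let $S^3=H\cup_\Sigma V$ be the genus two Heegaard splitting. A *disc* is an essential disc in $H$ or $V$, identified with the isotopy class of its boundary. Following Cho and McCullough [CM1], a *tunnel* is a nonseparating disc $\tau\subset H$. Its knot $K_\tau$ is the core of the solid torus obtained by cutting $H$ along $\tau$. Every unknotting tunnel of a knot arises in this way. We write $g(\tau)$ for the Seifert genus of $K_\tau$.

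The knot $K_\tau$ is trivial exactly when $\tau$ is *primitive*, that is, meets some disc of $V$ once. Let $\delta$ be the distance in the graph whose vertices are tunnels and whose edges join disjoint tunnels. The *depth* of $\tau$ is its $\delta$-distance from the primitive discs. It is the number of Goda–Scharlemann–Thompson moves needed to construct $\tau$ [GST, CM2]. The tunnels of depth at most one are the (1,1)-tunnels, those that can be slid to unknotted loops. The *torus bridge number* $b_1(K)$ is the least $n\geq 1$ such that $K$ is $n$-bridge with respect to an unknotted torus.

### Previous results

* Scharlemann [S] proved that tunnel number one knots of genus one have $b_1=1$. With Matsuda's theorem [M], this shows that they are two-bridge knots or the satellites listed by Goda and Teragaito [GT].
* Eudave-Muñoz, Manjarrez-Gutiérrez and Ramírez-Losada [EMR] classified the genus two knots with $b_1=1$. They predicted that there are other tunnel number one knots of genus two.
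* Cho and McCullough [CM1] parametrized all tunnels, and bounded depth in terms of the classical bridge number.
* The genus of any one given tunnel number one knot can be computed from a relator of its group [FST].
* Tunnel number one knots can have arbitrarily large $b_1$ [JT, MMS]. These constructions give no bound on the genus.

I know of no earlier bound on depth in terms of genus, and no description of all tunnels of a given genus $g\ge2$.

### New results

**Theorem A.** *Every tunnel of a knot of genus $g\ge1$ has depth at most $2g-1$. For every $g\geq 1$ there is a tunnel of genus $g$ and depth $2g-1$.*

The proof does not use [S], so it includes a new proof of Scharlemann's theorem.

For a separating disc $s\subset H$, let $T_s$ be the twist of $H$ along $s$. Its effect on a knot in $H$ is a full twist about the unknot $\partial s$, which has linking number zero with the knot.

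**Theorem B.** *If $g(\tau)\ge1$, there are a separating disc $s\subset H$ and an integer $k$ with $g(T_s^{-k}\tau)<g(\tau)$. Hence every tunnel of genus $g$ is obtained from a tunnel of the unknot by at most $g$ operations $T_s^k$, each of which raises the genus.*

Theorem 5.3 is a sharper version. It gives a necessary and sufficient description of the tunnels of genus $g$ in terms of those of smaller genus.

In genus two this recursion can be made concrete. A *longitude* of $\tau$ is a curve in $\Sigma-\tau$ that is isotopic in $H$ to $K_\tau$ and null-homologous in $V$.

**Theorem C.** *A tunnel of genus two is either a (1,1)-tunnel or has the form $T_s^k\tau'$, where $s$ is a separating disc of $H$ and $\tau'$ has a longitude $\ell$ satisfying one of the following.*

1. *$\ell$ bounds a once-punctured torus in $V$ and meets $s$ twice.*
2. *$\ell$ bounds a disc in $V$ and meets $s$ four times.*
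3. *$\ell$ is an oriented band sum of two disjoint oriented discs of $V$, and some oriented band sum of the same two discs meets $s$ twice.*

*Conversely, each of these constructions gives a tunnel of genus at most two.*

Together with [EMR], this accounts for all tunnel number one knots of genus two. It is a list of constructions, and I do not claim that a knot appears in it only once.

The last theorem confirms the prediction of [EMR] in a strong form. It also shows that depth cannot be replaced by $b_1$ in Theorem A, whatever bound is allowed.

**Theorem D.** *For all $g\ge2$ and all $n$, there is a hyperbolic tunnel number one knot $K$ of genus $g$ with $b_1(K)>n$.*

### Method

The oriented multicurves in $\Sigma$ homologous to a longitude form a tree, the complex of cycles of Bestvina, Bux and Margalit [BBM]. We show that $2g(\tau)$ is the distance between two of its subtrees. (Irmer [I] relates paths of homologous multicurves to surfaces in a product.) We then show that the Cho–McCullough path to $\tau$ forces the geodesic between these subtrees through certain specific places.

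## 2. The tree of cycles

### Conventions

Curves in $\Sigma$ are essential and simple. We draw them as geodesics, using parallel copies for multiplicities, so that they are in minimal position. We write $i(a,b)$ and $a\cdot b$ for geometric and algebraic intersection numbers.

A *pair* or *triple* consists of two or three disjoint, non-isotopic, nonseparating curves. The curves of a pair are independent in homology. A triple cuts $\Sigma$ into two pairs of pants, each bounded by all three curves.

Cutting $\Sigma$ along a pair $\mu=\{a,b\}$ gives a four-holed sphere $S(\mu)$ with boundary circles $a^\pm,b^\pm$. Its non-peripheral curves are *slopes* in $\mathbb Q\cup\{\infty\}$, with the usual distance $\Delta$. The three parity classes of slopes are the separating curves, the curves of class $\pm([a]+[b])$, and those of class $\pm([a]-[b])$.

An essential arc in $S(\mu)$ misses exactly one slope, called its slope. The arc is a *wave* if its ends lie on the same boundary circle, and a *seam* otherwise. A seam of slope $r$ meets the slope $r'$ in $\Delta(r,r')$ points, and a wave meets it in twice as many. The seams of separating slope are those joining $a^+$ to $a^-$ or $b^+$ to $b^-$.

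A multicurve $m$ *has a wave at $c$ in the triple* $\theta=\{a,b,c\}$ if $i(m,c)>i(m,a)+i(m,b)$. Equivalently, one pair of pants, and hence each, contains an arc of $m$ with both ends on $c$. We use two elementary facts.

**(W1)** If $m$ has no waves in $\theta$, it has none in $S(\mu)$ for any pair $\mu\subset\theta$. Indeed, an arc in $S(\mu)$ then crosses the third curve at most once. If it does cross, its ends lie in different pants.

**(W2)** A wave of a multicurve $m$ in $S(\mu)$ has nonseparating slope $c$, and all seams of $m$ of nonseparating slope then have slope $c$. Indeed, a wave at $a^+$ enclosing $a^-$ would give $a^+$ more endpoints than $a^-$. So $m$ has a wave at $a$, say, in $\{a,b,c\}$, and in both pants every arc from $b$ ends on $a$.

### The tree

Fix a primitive class $x\in H_1(\Sigma)$. Define a graph $\mathcal B$ as follows. Its vertices are the oriented multicurves $v$ of class $x$, with parallel components allowed, in which no nonempty union of components is null-homologous. We regard these as integer combinations of nonseparating curves, where reversing an orientation changes the sign. Two vertices are adjacent if they are supported on a common triple and differ by the oriented boundary $\partial P$ of one of its pants.

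This graph is a subdivision of the complex of cycles of [BBM]. That complex is contractible, and in genus two it is one-dimensional. Thus **$\mathcal B$ is a tree**. Let $d$ be its metric, and let $|v|$ be the number of components of $v$. Adjacent vertices differ by one oriented band move, so $|v|$ changes by one along each edge.

Any oriented 1-manifold $m\subset\Sigma$ of class $x$ determines a vertex $\bar m\subset m$. To find it, discard null-homologous components, cancel oppositely oriented parallel components, and remove copies of $\partial P$ as long as possible.

**Lemma 2.1.** *If $m'$ is obtained from $m$ by an oriented band move, then $d(\bar m,\bar m')\le1$.*

*Proof.* Make $m$ and $m'$ disjoint. They differ by the boundary of a pair of pants $P$. If a component of $\partial P$ is null-homologous, the other two are null-homologous or oppositely oriented and parallel, so $\bar m=\bar m'$.

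Otherwise $\partial P$ is a triple, and it supports all nonseparating components of $m$ and $m'$. The combinations of class $x$ on this triple form a line $\{m+t\,\partial P: t\in\mathbb Z\}$. The vertices among them form an interval, and $m\mapsto\bar m$ is the nearest point projection to it. ∎

**Lemma 2.2.** *For every curve $r$, the function $i(\cdot,r)$ is convex along geodesics of $\mathcal B$.*

*Proof.* Write $i(m)=i(m,r)$. For distinct neighbours $v',v''$ of $v$ we must show $i(v')+i(v'')\ge2i(v)$. If $v$ involves three distinct curves, equality holds.

Suppose $v$ involves exactly two curves $a,b$, oriented as in $v$. Each neighbour introduces a nonseparating slope $c$ of $S(a,b)$. If $[c]=\pm([a]+[b])$, there is one such neighbour, and $i$ changes by $i(c)-i(a)-i(b)$. Otherwise there are two, with changes $i(c)\pm(i(a)-i(b))$. Let $c,c'$ be the slopes introduced by $v',v''$. The case $c=c'$ is clear. For $c\ne c'$, note that $r$ has $i(a)+i(b)$ arcs in $S(a,b)$.

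* If $c,c'$ have the same parity, each arc meets $c\cup c'$ at least twice. So $i(c)+i(c')\ge2i(a)+2i(b)$.
* If they have different parity, each arc meets $c\cup c'$. It does so at least twice if both its ends are on $a$ or both are on $b$. So $i(c)+i(c')\ge2\max(i(a),i(b))$.

These are the required inequalities.

Finally suppose $v$ is a single curve. Each of $v',v''$ consists of two curves that together separate the two boundary circles of $\Sigma$ cut along $v$. An arc of $r$ joining these circles meets both $v'$ and $v''$. An arc with both ends on one circle meets each an even number of times. It cannot miss both, since it determines the neighbour that it misses. So each of the $i(v)$ arcs contributes at least two. ∎

A vertex $v$ is *coherent* with $r$ if all their intersections have the same sign, that is, if $i(v,r)=|x\cdot r|$. For a set $R$ of disjoint curves, let $B(R)$ be the set of vertices coherent with every curve of $R$.

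If $v\notin B(R)$, two consecutive intersections along a curve of $R$ have opposite signs, and a band move removes them. So $B(R)$ is nonempty, and it is a subtree by Lemma 2.2. By Lemma 2.1,
$$d(v,B(r))\le \tfrac12\, i(v,r).\tag{1}$$
Lemma 2.2 also shows that $i(\cdot,r)$ strictly decreases along the geodesic from $v$ to $B(r)$, and that no other edge at $v$ decreases it.

If $s$ is separating, $B(s)$ is a single vertex $v(s)$. This is because each homology class of a one-holed torus has a unique representative by parallel, coherently oriented nonseparating curves. The twist $T_s$ acts on $\mathcal B$ and fixes $v(s)$. Every other vertex meets $s$, so is moved by every nontrivial power of $T_s$.

**Lemma 2.3.** *Let $s$ be a separating slope of $S(a,b)$, and let $q=\min(|x\cdot a|,|x\cdot b|)>0$. Let $r$ be a curve with $x\cdot r=0$ that has a wave in $S(a,b)$ or is a nonseparating slope of $S(a,b)$. Then $d(v(s),B(r))\ge q$.*

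*Proof.* Let $w(v)$ be the largest absolute algebraic intersection number of $v$ with a subarc of $r$. It vanishes on $B(r)$. It changes by at most one along an edge, because an arc has algebraic intersection $0$ or $\pm1$ with $\partial P$.

In $S(a,b)$, the vertex $v(s)$ consists of two bands of coherently oriented parallel seams, one from $a^+$ to $a^-$ and one from $b^+$ to $b^-$. Each has at least $q$ seams. By (W2), after exchanging $a$ and $b$ if necessary, a component of $r\cap S(a,b)$ separates $b^+$ from $b^-$. It crosses the whole of the second band, so $w(v(s))\ge q$. ∎

## 3. Genus is a distance

We use the following results of [CM1, C]. A pair or triple of discs of $H$ is *primitive* if all its members are.

**(T1)** The pairs and triples of discs of a genus two handlebody, joined by inclusion, form a tree. For $H$, the primitive ones span a subtree, and every primitive disc belongs to a primitive pair. Each pair separates the graph of tunnels according to the branches of the tree at that pair.

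**(T2)** A pair $\mu$ of discs of $H$ is primitive if and only if some separating slope $s$ of $S(\mu)$ bounds a disc in $V$. On each side of $s$ there is then a disc of $V$ meeting the corresponding disc of $\mu$ once.

Given a tunnel $\tau$, let $x$ be the class of its longitudes, with a chosen orientation. The kernel of $H_1(\Sigma)\to H_1(V)$ maps isomorphically to $H_1(H)$. Up to sign, $x$ is the unique primitive class in this kernel with $x\cdot\tau=0$. The longitudes of $\tau$ are the one-component vertices of $B(\tau)$.

Let $\mathcal M\subset\mathcal B$ be the set of vertices all of whose components bound discs in $V$.

**Lemma 3.1.** *$\mathcal M$ is a subtree. If $v\in\mathcal M$ and $|v|\ge2$, all neighbours of $v$ lie in $\mathcal M$. Any vertex disjoint from a disc of $V$ is within distance one of $\mathcal M$.*

*Proof.* Each pair of discs of $V$ supports exactly one vertex, and each triple supports an interval. So $\mathcal M$ is connected by (T1). The second statement holds because a triple containing two discs of $V$ consists of discs of $V$.

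Let $v$ miss a disc $E$ of $V$. If $E$ separates, $v$ consists of meridians of the two complementary solid tori, so $v\in\mathcal M$. Otherwise $v$ is supported on a triple $\{a,b,E\}$. Either $a$ and $b$ are meridians of $V$ cut along $E$, and $v\in\mathcal M$, or they are nonzero in $H_1(V)$. In the latter case $x=\pm[E]$, and the triple supports only the vertex $E$ and one neighbour. ∎

**Theorem 3.2.** *We have $2g(\tau)=d(\mathcal M,B(\tau))$, and this distance is attained at a longitude.*

*Proof.* We first show that if a curve $\ell$ of class $x$ bounds an orientable surface $F\subset V$ of genus $h$, then
$$d(\mathcal M,\ell)\le2h.\tag{2}$$
We may assume that $F$ is incompressible and $h\ge1$. An incompressible surface in a handlebody with no disc components is boundary-compressible, and stays incompressible after boundary compression. Perform boundary compressions one at a time. Each changes the boundary by an oriented band move.

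A compression creates a disc only if it is applied to an annulus. If that disc would be inessential, discard the annulus instead. This changes neither the Euler characteristic nor the vertex determined by the boundary. Since $x\ne0$, we eventually reach a surface $F'$ without disc components whose next compression creates an essential disc. This disc can be made disjoint from $\partial F'$. Since $\chi(F')\le0$, at most $2h-1$ compressions have been made. Lemmas 2.1 and 3.1 now give (2).

Scharlemann and Thompson [ST, Proposition 4.2] proved that, after slides, an unknotting tunnel misses some minimal genus Seifert surface. Thus some longitude bounds a surface of genus $g(\tau)$ in $V$. By (2) it is within $2g(\tau)$ of $\mathcal M$.

Conversely, take a shortest path from $\mathcal M$ to $B(\tau)$, of length $N$. If $N\ge1$, it starts at a single disc by Lemma 3.1. Attaching $N$ bands to this disc in a collar of $\Sigma$ gives a connected oriented surface in $V$. It has Euler characteristic $1-N$, and its boundary misses $\tau$. The knot exterior is $V$ with a 2-handle attached along $\tau$, and the surface represents a generator of its relative second homology. That generator has Thurston norm $\max(2g(\tau)-1,0)$, so $2g(\tau)\le N$. If $N=0$, the generator is represented by discs and the knot is trivial. ∎

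## 4. Paths of discs

Assume from now on that $g=g(\tau)\ge1$. In the tree of (T1) for $H$, take a shortest path
$$\mu_0,\ \theta_1,\ \mu_1,\ \theta_2,\ \dots,\ \mu_{n-1},\ \theta_n$$
from a primitive pair to a triple containing $\tau$. Write
$$\theta_t=\mu_{t-1}\cup\{\tau_t\}\quad(t\le n),\qquad \theta_t=\mu_t\cup\{\sigma_t\}\quad(t<n).$$
Then $\tau_n=\tau$. For $1\le t<n$ we have $\tau_t\in\mu_t$, $\sigma_t\in\mu_{t-1}$ and $\sigma_t\ne\tau_{t+1}$. The only primitive pair on the path is $\mu_0$, and $\tau_1$ is not primitive.

The *weight* of a disc $D$ is $|x\cdot D|$. The two weights in a pair of discs of $H$ are coprime. In particular, a tunnel adjacent to one of weight zero has weight one.

The next two lemmas hold for every path without backtracking. They therefore also apply in reverse, with the roles of $\sigma_t$ and $\tau_t$ exchanged.

**Lemma 4.1.** *A curve with a wave at $\tau_t$ in $\theta_t$, where $t<n$, has a wave in $S(\mu_t)$ and a wave at $\tau_{t+1}$ in $\theta_{t+1}$. Also, $\tau_m$ has a wave at $\sigma_t$ in $\theta_t$ for all $t<m$.*

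*Proof.* The given wave is a wave of slope $\sigma_t$ in $S(\mu_t)$. It meets $\tau_{t+1}$ at least twice, and a subarc between consecutive intersections is a wave at $\tau_{t+1}$.

The disc $\tau_m$ misses $\mu_{m-1}$ and meets $\sigma_{m-1}$, so it has a wave at $\sigma_{m-1}$. Now apply the first statement repeatedly in reverse. ∎

**Lemma 4.2.** *Let $v$ be coherent with both discs of $\mu_j$ and with $\tau_m$, and let $j<t<m$. Suppose $D\in\mu_t$ is not coherent with $v$. Then:*

*(a) $i(v,D)$ is less than the total intersection number of $v$ with the other two discs of $\theta_t$;*

*(b) the other disc of $\mu_t$ is coherent with $v$ and has weight at least two.*

*Proof.* For $t<m$, each pair of pants of $\theta_t$ contains an arc of $\tau_m$ separating the two discs of $\mu_t$, by Lemma 4.1. All crossings of $v$ with this arc have the same sign. This has two consequences.

* (F1) $v$ has no wave at $\tau_t$ in $\theta_t$. This also holds for $t=m$.
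* (F2) No pair of pants of $\theta_t$ contains arcs of $v$ running in both directions between the two discs of $\mu_t$.

By coherence, $v$ has no waves in $S(\mu_j)$. Induction using (F1) and (W1) shows that $v$ has no waves in any of $\theta_{j+1},\dots,\theta_m$.

(a) Suppose the inequality fails. Then it is an equality, and every arc of $v$ in the pants of $\theta_t$ has an end on $D$. Each arc of $v$ in $S(\mu_t)$ therefore has slope $\sigma_t$ or joins $D^+$ to $D^-$. In either case it meets $\tau_{t+1}$. By (F1), $i(v,\tau_{t+1})$ equals the total intersection number of $v$ with $\mu_t$.

So in the pants of $\theta_{t+1}$ all arcs from $D$ end on $\tau_{t+1}$, and $\tau_{t+1}$ is incoherent with $v$. Repeating the argument with $\tau_{t+1}$ in place of $D$, we eventually find that $\tau_m$ is incoherent with $v$, a contradiction.

(b) We use induction on $t$. The statement is vacuous for $t=j$. By the inductive hypothesis, $\theta_t$ has at most two incoherent discs.

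Suppose it has two. One lies in $\mu_{t-1}$, so the coherent disc $E$ of $\theta_t$ has weight at least two. Consider the pair of pants that $v$ enters when it crosses $E$. Some arc enters these pants through each incoherent disc, and it must leave through the other incoherent disc. By (F2), $E\in\mu_t$, as required.

Suppose $D$ is the only incoherent disc of $\theta_t$, and the others have weights $p,q$. Incoherence and (a) give $|p-q|<i(v,D)<p+q$. These three numbers have the same parity, so $p,q\ge2$. ∎

Let $s_0$ be a separating slope of $S(\mu_0)$ as in (T2), and let $A_1,A_2$ be the discs of $V$ on its two sides. Put
$$o=v(s_0)=p_0A_1+q_0A_2\ \in\ \mathcal M\cap B(\mu_0),$$
where $p_0\ge q_0$ are the weights of $\mu_0$. In $S(\mu_0)$, each $A_i$ is a seam of slope $s_0$. So $i(A_i,\tau_1)=\Delta(s_0,\tau_1)$. This number is odd, and it is at least $3$ because $\tau_1$ is not primitive. Thus $A_1$ has a wave at $\tau_1$ in $\theta_1$. By Lemma 4.1,
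$$A_1\text{ has a wave in }S(\mu_t)\text{ for every }t\ge1.\tag{3}$$

**Lemma 4.3.** *Along the geodesic from $o$ to $B(\tau)$, the number of components decreases until it equals one. The next edge leaves $\mathcal M$. Hence*
$$d(o,B(\tau))=|o|+2g-1.$$

*Proof.* We first show that $\tau$ has no wave in $S(A_1,A_2)$. In $S(\mu_0)$, a seam of slope $\tau_1$ crosses $A_1$ and $A_2$ alternately, with $\Delta(s_0,\tau_1)-1\ge2$ essential crossings in all. Either $\tau=\tau_1$, or $\tau$ contains a wave of slope $\tau_1$ by Lemma 4.1. In both cases $\tau$ follows such a seam to a boundary circle, goes round that circle, and returns along the seam.

So $\tau$ has three consecutive crossings $A_1,A_2,A_1$ or $A_2,A_1,A_2$, of which the outer two have opposite signs. The two arcs between them are seams of $S(A_1,A_2)$ with different nonseparating slopes. By (W2) there is no wave.

Now suppose the geodesic has reached $kA+lA'$, where $k\ge l\ge1$ and $\{A,A'\}$ is a pair of discs of $V$ such that $\tau$ has no wave in $S(A,A')$. This vertex is not in $B(\tau)$, by Theorem 3.2. So some arc of $\tau$ joins consecutive crossings of opposite sign. That arc is a seam whose slope $A''$ is a disc of $V$ of class $[A]+[A']$.

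The presence of this seam gives $i(\tau,A'')<i(\tau,A)+i(\tau,A')$, so $\tau$ has no waves in $\{A,A',A''\}$. By Lemma 2.2, the geodesic continues for $l$ steps to $(k-l)A+lA''$, losing a component at each step. By (W1) we can repeat this.

We arrive at a single disc $\alpha$, belonging to a pair $\{\alpha,\alpha'\}$ of discs of $V$ such that $\tau$ has no wave in $S(\alpha,\alpha')$. The next vertex $a+b$ meets $\tau$ less often than $\alpha$ does, so $\tau$ has a wave $\omega$ at $\alpha$ in $\{\alpha,a,b\}$.

Suppose $a$ and $b$ were discs of $V$. Then $\omega$, closed up along $\alpha$, would be null-homologous in $V$, and so would have algebraic intersection zero with $\alpha'$. Either $\omega$ misses $\alpha'$, or it has consecutive crossings with $\alpha'$ of opposite signs. Both give a wave in $S(\alpha,\alpha')$. Hence $a+b\notin\mathcal M$, and the formula follows from Theorem 3.2. ∎

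## 5. Peaks and the proof of Theorem B

Let $\mu$ be a pair of discs of $H$ with weights $p\ge q\ge1$. Every slope of $S(\mu)$ bounds a disc in $H$. A nonseparating slope is *light* if its weight is $p-q$ and *heavy* if its weight is $p+q$. These are the two nonseparating parity classes.

Let $s$ be a separating slope and $c$ a light slope with $\Delta(s,c)=1$. The curve $c$ crosses the two bands of $v(s)$ in $p$ points of one sign and $q$ of the other. Successive band moves along $c$ give a path
$$v(s)=u_0(s,c),\ u_1(s,c),\ \dots,\ u_q(s,c).$$
In $S(\mu)$, the multicurve $u_k(s,c)$ consists of $p+q-2k$ seams of slope $s$ and $2k$ seams of slope $c$. It is a vertex of $\mathcal B$, because it crosses $\mu$ coherently and each of its components meets $\mu$. For every slope $r$,
$$i(u_k(s,c),r)=(p+q-2k)\,\Delta(s,r)+2k\,\Delta(c,r).\tag{4}$$
If $\Delta(c,r)<\Delta(s,r)$, Lemma 2.2 shows that the geodesic from $v(s)$ to $B(r)$ begins with this path.

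By (4), different choices of $c$ give different vertices $u_1(s,c)$. The powers of $T_s$ permute these choices transitively, together with their paths. The first band joins distinct components, so $|u_1(s,c)|=|v(s)|-1$.

Call $\mu_j$ a **peak** if its weights are positive, $\tau_{j+1}$ is light, and either $j=0$ or $\sigma_j$ is light.

At a peak we choose slopes $c',s,c$ as follows. Put $c'=\tau_{j+1}$. Put $r=\sigma_j$ if $j\ge1$, and $r=s_0$ if $j=0$. Then $\Delta(r,c')\ge2$.

* Use coordinates in which $c'=\infty$ and the even integers are separating. Then $r$ is not an integer. The nearest even integer $s$ satisfies $\Delta(s,c')=1$ and $0<\Delta(s,r)<\Delta(c',r)$.
* Now use coordinates in which $s=\infty$ and the even integers are light. Since $r$ is not heavy, it is not an odd integer. The nearest even integer $c$ satisfies $\Delta(s,c)=1$ and $\Delta(c,r)<\Delta(s,r)$.

Thus $c\ne c'$, and $c'=T_s^kc$ for some $k\ne0$.

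**Proposition 5.1.** *Let $\mu_j$ be a peak, and let $Y^+=B(\tau_{j+1})\cup\dots\cup B(\tau_n)$. Then $v(s)$ lies in neither $\mathcal M$ nor $Y^+$. The geodesic from $o$ to any vertex of $Y^+$ passes consecutively through*
$$u_1(s,c),\quad v(s),\quad u_1(s,c').$$

*Proof.* Consecutive discs $\tau_t$ are disjoint, so $Y^+$ is connected. The vertex $v(s)$ is coherent with $\mu_j$, and it meets the light disc $\tau_{j+1}$ in $p+q$ points. By Lemma 4.2(a) it is not in $Y^+$. So all of $Y^+$ lies in the direction $u_1(s,c')$ from $v(s)$.

If $j\ge1$, the same argument in reverse shows that $v(s)$ is not in the connected set $Y^-=B(\sigma_j)\cup\dots\cup B(\sigma_1)$. This set contains both $o$ and $B(r)$. If $j=0$, then $B(r)=\{o\}$. In both cases (4) shows that $o$ lies in the direction $u_1(s,c)$.

Suppose $v(s)\in\mathcal M$. Its components on both sides of $s$ bound discs in $V$, so $s$ does too. By (T2), $\mu_j$ is primitive, so $j=0$. The discs of $V$ beside $s$ are seams of slope $s$, and so meet $\tau_1$ once. This contradicts the fact that $\tau_1$ is not primitive. ∎

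The **stations** of the path are its peaks and its discs $\tau_t$ of weight zero, in the order in which they appear. The last station is $\tau$.

**Lemma 5.2.** *The first station is a peak. Every station of weight zero other than $\tau$ is followed by a peak.*

*Proof.* If $\tau_t$ is heavy for $\mu_{t-1}$, it is the heaviest disc of $\theta_t$, so $\sigma_t$ is light for $\mu_t$. Hence, once some $\sigma_t$ is light, the following discs $\tau_{t+1},\tau_{t+2},\dots$ are heavy until a peak is reached. A peak must be reached, since $\tau_n$ is light.

If $\mu_0$ has positive weights, then it is a peak or $\tau_1$ is heavy, and this observation applies. Otherwise, or after a station of weight zero, the current pair contains a disc of weight zero. All new discs have weight one until that disc is dropped. When it is dropped, it is a light $\sigma_t$ for a pair of weights $(1,1)$, and the observation applies again. ∎

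The following contains Theorem B. Distances are measured in the tree associated with $\tau'$. This is also the tree associated with $T_s^k\tau'$, since $T_s$ acts trivially on homology.

**Theorem 5.3.** *For $g\ge1$, the tunnels of genus $g$ are exactly the discs $T_s^k\tau'$, where $k\ne0$, $g(\tau')<g$, and $s$ is a separating disc of $H$ such that*
$$d(\mathcal M,v(s))\quad\text{and}\quad d(v(s),B(\tau'))$$
*are positive and have sum $2g$.*

*Proof.* Let $g(\tau)=g$. Choose a peak, and let $s,c,c',k$ be as above. By Proposition 5.1, the subtrees $\mathcal M$ and $B(\tau)$ lie in the directions $u_1(s,c)$ and $u_1(s,c')$ from $v(s)$. So their distances from $v(s)$ are positive and have sum $2g$. Put $\tau'=T_s^{-k}\tau$. Then $B(\tau')$ has the same distance from $v(s)$ as $B(\tau)$, but lies in the same direction as $\mathcal M$. Theorem 3.2 gives $2g(\tau')\le2g-2$.

Conversely, take data as in the statement. Since $d(\mathcal M,B(\tau'))<2g$, the subtrees $\mathcal M$ and $B(\tau')$ lie in the same direction from $v(s)$. The twist $T_s^k$ moves this direction. Hence $d(\mathcal M,B(T_s^k\tau'))=2g$. ∎

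## 6. Proof of Theorem A

Attach to each station a subtree $Z$, a disc $D$, and the weight $q$ of $D$:

* at a peak, $Z=\{v(s)\}$ and $D$ is a disc of least weight in $\mu_j$;
* at a disc $\tau_t$ of weight zero, $Z=B(\tau_t)$ and $D=\tau_t$.

**Lemma 6.1.** *For consecutive stations $(Z,D,q)$ and $(Z',D',q')$,*
$$d(o,Z')\ge d(o,Z)+\max(q,q').$$

*Proof.* We first show that the geodesic from $o$ to $Z'$ meets $Z$. If the earlier station is a peak, this is Proposition 5.1. If it is a disc $\tau_t$ of weight zero, consider the subtrees
$$B(\mu_0)\cup\dots\cup B(\mu_{t-1})\qquad\text{and}\qquad B(\tau_t)\cup\dots\cup B(\tau_n).$$
The first contains $o$, the second contains $Z'$, and both contain $B(\theta_t)$. So the geodesic meets their intersection. The other disc of $\mu_t$ has weight one, so by Lemma 4.2(b) this intersection lies in $B(\tau_t)=Z$.

It remains to show that $d(Z,Z')\ge\max(q,q')$. Suppose the earlier station is a peak $\mu_j$. We have $Z'=B(r)$, where $r$ is a later disc of weight zero or the separating slope $s'$ of a later peak $\mu_{j'}$. Note that $s'$ has a wave at $\sigma_{j'}$ in $\theta_{j'}$. By Lemma 4.1, either $r=\tau_{j+1}$ or $r$ has a wave in $S(\mu_j)$. Lemma 2.3 gives $d(Z,Z')\ge q$. The same argument in reverse gives $d(Z,Z')\ge q'$ when the later station is a peak. ∎

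The *base* of a triple with positive weights is its pair of lighter discs. A *descent* is a sequence of distinct pairs with positive weights, each of which is the base of a triple containing the previous pair. So each step replaces the heavier disc by a light one.

**Lemma 6.2.** *For consecutive stations, $\delta(D,D')\le\max(q,q')$.*

*Proof.* Let $D$ have least weight $q$ in the first pair of a descent. We claim that every pair $\{E,E'\}$ of the descent satisfies
$$\delta(D,E)+\delta(D,E')\le q.\tag{5}$$
While $D$ remains in the pair, the left side is $1$. When $D$ is replaced, the left side is $2$ and the two weights have sum $q$. Each later step raises the left side by at most one and lowers the sum of the weights by at least one. That sum is always at least $2$, which proves (5).

A pair $\mu_i$ with $i\geq1$ and positive weights that is not a peak is the base of $\theta_i$ or of $\theta_{i+1}$. Each triple has only one base. So if the two stations are peaks $\mu_j$ and $\mu_{j'}$, there is a $t$ such that
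$$\mu_j,\mu_{j+1},\dots,\mu_{t-1}\qquad\text{and}\qquad\mu_{j'},\mu_{j'-1},\dots,\mu_t$$
are both descents. Each ends at the base of $\theta_t$ or extends to it in one step. Adding the two inequalities (5) for this base gives $2\delta(D,D')\le q+q'$.

If one station has weight zero, the other is a peak. The path from the peak towards it is then a descent to a pair of weights $(1,1)$ disjoint from the disc of weight zero. If the peak has least weight $q$, then (5) gives $\delta(D,D')\le\lfloor q/2\rfloor+1\le q$. ∎

**The upper bound.** We claim that every station satisfies
$$d(o,Z)\ge|o|+\operatorname{depth}(D).\tag{6}$$
By Lemmas 6.1 and 6.2, it suffices to check this at the first station, a peak $\mu_j$.

Suppose $D\in\mu_0$, so that $D$ has depth zero. By Lemma 3.1, the ball of radius $|o|-1$ about $o$ lies in $\mathcal M$. Since $v(s)\notin\mathcal M$, inequality (6) holds.

Suppose $D\notin\mu_0$, so that $j\ge1$. By (3) and Lemma 2.3, $d(v(s),B(A_1))\ge q$. The vertex $o$ and all its neighbours are disjoint from $A_1$. Therefore
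$$d(o,v(s))\ge q+1.$$
There are two cases.

* If $q_0>0$, the discs $\tau_1,\dots,\tau_j$ are heavy, and their weights increase strictly from $p_0+q_0=|o|$. Writing $D=\tau_t$, we have $q\ge|o|+t-1$ and $\operatorname{depth}(D)\le t$.
* If $q_0=0$, then $|o|=1$. The last paragraph of the proof of Lemma 6.2 applies to the primitive disc of weight zero in $\mu_0$, and gives $\operatorname{depth}(D)\le q$.

In both cases (6) follows. Applying (6) to the last station and using Lemma 4.3, we obtain $\operatorname{depth}(\tau)\le2g-1$.

**Sharpness.** The tunnel of the trefoil has genus one and depth one. Suppose $\tau$ has genus $g$ and depth $e=2g-1$. Let $\ell$ be a longitude with $d(\mathcal M,\ell)=2g$.

Choose a disc $\rho_0$ of $H$ disjoint from $\tau$ and meeting $\ell$ once. Given such a disc $\rho_i$, the curve $\ell$ is a single seam in $S(\tau,\rho_i)$, so infinitely many slopes meet it once. Choose one of them as $\rho_{i+1}$, different from $\rho_{i-1}$.

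The pairs $\{\tau,\rho_i\}$ and triples $\{\tau,\rho_i,\rho_{i+1}\}$ form a ray disjoint from the primitive subtree. The ray eventually moves away from that subtree. From then on, (T1) gives
$$\operatorname{depth}(\rho_{i+1})=1+\min(e,\operatorname{depth}(\rho_i)).$$
So $\rho_i$ and $\rho_{i+1}$ both have depth $e+1$ for large $i$.

In $S(\rho_i,\rho_{i+1})$, the curve $\ell$ consists of two seams of slope $\tau$. Choose a separating slope $s$ with $\Delta(s,\tau)=1$. By (T1), the tunnel $T_s\tau$ has depth $e+2$. Since $i(\ell,s)=2$, both $\ell$ and $T_s\ell$ are adjacent to $v(s)$, by (1). So $g(T_s\tau)\le g+1$, and the upper bound forces equality. Induction completes the proof of Theorem A. ∎

## 7. Proof of Theorem C

**Lemma 7.1.** *Suppose $\mu_j$ is the only peak and has least weight $q\ge2$. Then the geodesic from $o$ to $B(\tau)$ contains $u_2(s,c)$ and $u_2(s,c')$.*

*Proof.* For $u_2(s,c')$, it suffices by (4) to show that $u=u_1(s,c')$ is not in the connected set $Y^+$. Write $\mu_j=\{\lambda,\rho\}$ with $x\cdot\lambda=p$ and $x\cdot\rho=q$. The pairs $\mu_j,\dots,\mu_{n-1}$ form a descent.

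Suppose $\tau_{j+i}$ is the first of $\tau_{j+1},\dots,\tau_n$ coherent with $u$. By (4), $i\ge2$. By Lemma 4.2(b), each of $\mu_{j+1},\dots,\mu_{j+i-1}$ contains a coherent disc, which must be $\rho$. So, with a suitable orientation, $[\tau_{j+i}]=[\lambda]-i[\rho]$, and $p-(i-1)q>0$. Hence
$$u\cdot\tau_{j+i}=p-iq>-q.$$
However, $u$ has $q-1$ seams joining the two sides of $\rho$ and missing $\lambda$. They contribute $-i(q-1)\le-q$ to this intersection number. So intersections of both signs occur, a contradiction.

Now consider $u_2(s,c)$. If $j=0$, use (4) directly. If $j\ge1$ and $c\ne\sigma_j$, every arc of $u_1(s,c)$ meets $\sigma_j$, so $u_1(s,c)\notin Y^-$ by Lemma 4.2(a). If $c=\sigma_j$, apply the preceding argument to the reversed path. That path is a descent until it introduces $\sigma_1$ (if $q_0>0$) or the disc of weight zero in $\mu_0$ (if $q_0=0$). In either case this last disc is coherent with $o$. ∎

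Let $g(\tau)=2$, and let $v_0,\dots,v_4$ be the geodesic from $\mathcal M$ to $B(\tau)$. It is the final part of the geodesic from $o$, and $|v_0|=|v_4|=1$. The vertices $v(s)$ of the peaks are distinct, occur in order among $v_1,v_2,v_3$, and are local maxima of $|v_i|$. Take the last peak, with its data $s,c,c',k,D,q$. Put $\tau'=T_s^{-k}\tau$ and $\ell=T_s^{-k}v_4$, so that $\ell$ is a longitude of $\tau'$.

If $v(s)=v_3$, then $\ell=v_2=u_1(s,c)$. It meets $s$ twice, and it bounds a disc with two bands attached in $V$. This is case 1.

Otherwise $v(s)$ is $v_1$ or $v_2$, and there is only one peak.

*Suppose $q\ge2$,* so that Lemma 7.1 applies. If $v(s)=v_2$, then $\ell=v_0=u_2(s,c)$, which is case 2. If $v(s)=v_1$, then $T_s^{-k}v_3=u_2(s,c)$ precedes $v_0$ on the geodesic from $o$, so it consists of two discs of $V$. Both $\ell$ and $v_0$ are adjacent to it, and $v_0=u_1(s,c)$ meets $s$ twice. This is case 3.

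*Suppose $q=1$.* Then $\delta(D,\tau)\le1$ by Lemma 6.2, so it suffices to show that $D$ is primitive. If $v(s)=v_1$, the disc $v_0=u_1(s,c)$ of $V$ meets $D$ once, as required.

Let $v(s)=v_2$, and suppose $D\notin\mu_0$. Heavy discs have weight at least two, so $\mu_0$ contains a disc $a$ of weight zero. Thus $o=A_1=v_0\in B(a)$.

The vertex $v_2$ has three components, only one of which is on the side of $s$ containing $D$. So $v_1=u_1(s,c)$ has one component meeting $D$ once, and another meeting only the other disc of $\mu_j$. These are independent in $H_1(H)$, so they cannot both miss $a$. Hence $v_0$ is the vertex of $B(a)$ nearest to $v_2$.

Now $a=\sigma_t$ for some $1\le t\le j$. The subtree $B(\mu_t)\cup\dots\cup B(\mu_j)$ contains $v_2$ and meets $B(a)$, so it contains $v_0=A_1$. This contradicts (3). Hence $D\in\mu_0$, and $\tau$ is a (1,1)-tunnel.

For the converse, (1), (2) and Lemma 2.1 bound the two distances $d(\mathcal M,v(s))$ and $d(v(s),\ell)$ by $(3,1)$, $(2,2)$ and $(1,3)$ in cases 1, 2 and 3 respectively. So $d(\mathcal M,T_s^k\ell)\le4$, and Theorem 3.2 applies. ∎

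## 8. Proof of Theorem D

We twist along an annulus in a way that preserves the genus. The lower bound on bridge number follows the thin position method of Rieck [R] and Baker, Gordon and Luecke [BGL]. The homological hypothesis of [BGL] fails here, so we use a Culler–Shalen surface instead.

### The knots

Fix $g\ge2$. Let $\tau'$ be a tunnel of a hyperbolic two-bridge knot $K'$ of genus $g-1$, and let $\ell$ be a longitude with $d(\mathcal M,\ell)=2g-2$.

As in the sharpness construction, choose a triple $\{\tau',\rho,\rho'\}$ of discs with $\rho$ and $\rho'$ each meeting $\ell$ once. Choose a separating slope $s$ of $S(\rho,\rho')$ with $\Delta(s,\tau')=1$. Then $v(s)$ is a neighbour of $\ell$ and meets $\tau'$. Put $\tau''=T_s\tau'$, let $K=K_{\tau''}\subset H$, and let $C$ be the compression body $H-\operatorname{int}N(K)$.

Both $\ell$ and $\tau'$ meet every essential disc of $V$ and of $C$. For $V$, this holds for $\tau'$ because $K'$ is nontrivial, and for $\ell$ by Lemma 3.1. The discs of $C$ are $\tau''$ and the discs cutting off a one-holed torus containing $\tau''$. The curves $\ell$ and $\tau'$ meet $\tau''$ but have algebraic intersection zero with it. So they lie neither in such a one-holed torus nor in its complement.

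Let $W=S(\ell,\tau')$. Every curve other than $\ell$ and $\tau'$ has a subsurface projection to the Farey graph of $W$. We use a theorem of Li [L] (see also [MaS]):

> If every boundary curve of a connected essential subsurface $W\subset\partial V$ meets every disc of the handlebody $V$, then either the projections of the discs to $W$ form a bounded set, or $V$ is an $I$-bundle with $W$ a component of its horizontal boundary.

The second alternative is impossible here. Since $\chi(W)=2\chi(V)$, it would give $\pi_1W$ index two in $\pi_1V$. But $\ell$ is null-homologous in $V$, so the image of $H_1(W)$ in $H_1(V)$ has rank at most one. The discs of $C$ also have bounded projection, since they all miss $\tau''$.

Choose a nonseparating slope $b$ of $W$ far from all these projections and from that of $v(s)$. Then $b$ meets $v(s)$, and:

$(*)$ *Every essential disc of $V$ or $C$ meets $b$ more than twice, and meets every curve that is disjoint from $\ell\cup b$.*

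The curves $\ell$ and $b$ are parallel on the boundary of $H$ cut along $\tau'$. So both have the knot type of $K'$, and they cobound an annulus in $H$. Twisting along this annulus gives a homeomorphism $h$ of $H$ that restricts to $T_bT_\ell^{-1}$ on $\Sigma$. It fixes $x$, $\ell$ and $\tau'$. Put $K_m=h^m(K)$. This knot has the tunnel
$$h^m\tau''=T_{h^ms}\,\tau'.$$
The vertices $v(h^ms)=T_b^m v(s)$ are distinct neighbours of $\ell$ outside $B(\tau')$. All but at most one of them are at distance $2g-1$ from $\mathcal M$. By Theorem 5.3, **$K_m$ has genus $g$ for all but at most one $m$.**

### A hyperbolic link

Let $X$ be the exterior of $K\cup\ell\cup b$, with boundary tori $\partial_K,\partial_1,\partial_2$. The surface $W'=S(\ell,b)$ cuts $X$ into copies of $V$ and $C$. By $(*)$, $W'$ is incompressible and boundary-incompressible. So $X$ is irreducible, and hence has incompressible boundary.

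Suppose $X$ contains an essential annulus or torus, and isotope it to meet $W'$ minimally. An arc of intersection would give an essential disc of $V$ or $C$ meeting $\ell\cup b$ twice, contrary to $(*)$. Incompressible tori in $C$, and incompressible annuli in $C$ with both ends on $\partial_K$, are boundary-parallel. So the surface is a union of incompressible annuli in $V$ and $C$, each with a boundary curve on $\Sigma$ disjoint from $\ell\cup b$.

Such an annulus is either boundary-parallel or disjoint from some essential disc, and $(*)$ excludes the latter. By minimality, each annulus is parallel to a neighbourhood of $\ell$ or $b$ in $\Sigma$. The original surface is then parallel into $\partial X$, a contradiction. By Thurston's hyperbolization theorem, $X$ is hyperbolic.

Let $f_i\subset\partial_i$ be the framing slope given by $\Sigma$. The map $h^m$ on $H$ and the identity on $V$ identify $X$ with the exterior of $K_m\cup\ell\cup b$. Under this identification the meridian on $\partial_K$ is independent of $m$, and the meridian on $\partial_i$ changes by $\pm mf_i$.

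By hyperbolic Dehn surgery theory [T, Chapter 5], the traces of $f_1$ and $f_2$ are algebraically independent on the component of the $SL_2(\mathbb C)$ character variety containing a lift of the holonomy. So this component contains an algebraic curve on which the two traces are nonconstant and differ by a constant. At some ideal point of that curve, both have poles.

Culler–Shalen theory [CS] associates to the ideal point an essential orientable surface $Q\subset X$, possibly disconnected, such that every loop in $X-Q$ has finite trace there. Hence $Q$ has boundary on each $\partial_i$, with slope different from $f_i$. So there is a constant $\kappa$ such that, in the exterior of $K_m\cup\ell\cup b$:

* $\partial Q$ meets each meridian of $\ell$ or $b$ at least $|m|-\kappa$ times;
* $\partial Q$ meets a meridian of $K_m$ at most $\kappa$ times.

### Thin position

Let $|m|>\kappa$ and $n=b_1(K_m)$. Choose a product $T^2\times I$ of unknotted tori that meets $K_m$ in $2n$ vertical arcs, as in a bridge position. Isotope $L=\ell\cup b$ into this product in the complement of $K_m$, and minimize its width among such positions. Put $Q$ in general position, with $\partial Q$ meeting the level meridians minimally.

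We apply Gabai's argument [G, Lemma 4.4]. Choose consecutive critical levels of $L$, the lower a minimum and the upper a maximum. Let $P$ be a level torus between them. An outermost arc of $P\cap Q$ that is inessential in $Q$ and has its ends on $\partial_1\cup\partial_2$ cuts off an upper or a lower disc for $L$. Upper discs occur near the maximum, and lower discs near the minimum.

If every regular level had one of these, some level would have both an upper and a lower disc, disjoint except possibly at their endpoints on $L$. These discs miss $K_m$. Isotoping $L$ across them either lowers its width or puts one of its components on an unknotted torus. The first contradicts minimality. The second is impossible because both components have the knot type of the hyperbolic knot $K'$.

So there is a level torus $P$, meeting $L$ in $N\ge2$ points, such that every arc of $P\cap Q$ with both ends on $\partial_1\cup\partial_2$ is essential in $Q$. The number of these arcs is at least
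$$\tfrac12\big(N(|m|-\kappa)-2n\kappa\big).$$
Since $Q$ is essential, none of them is homotopic into $\partial X$ relative to its endpoints. So they are also essential in $P\cap X$.

No two of these arcs are parallel in both surfaces. To see this, suppose $\beta$ and $\beta'$ were. Lift $\beta$ to the universal cover of $X$, where it joins two distinct boundary horospheres. The two rectangles of parallelism lift to give two lifts of $\beta'$ joining the same two horospheres. No nontrivial covering transformation preserves a pair of horospheres, so these lifts coincide. Then a lift of a meridian and a lift of a component of $\partial Q$ meet twice. This contradicts minimal intersection on $\partial X$.

Disjoint essential arcs fall into at most $3(N+2n)$ parallel classes in $P\cap X$, and at most $3|\chi(Q)|$ in $Q$. Therefore
$$N(|m|-\kappa)-2n\kappa\le18\,(N+2n)\,|\chi(Q)|.$$
Dividing by $N$ gives $|m|\le\kappa' n$, with $\kappa'$ independent of $m$. Thus $b_1(K_m)\to\infty$ as $|m|\to\infty$.

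Torus knots and tunnel number one satellite knots have $b_1=1$ [MoS], so $K_m$ is hyperbolic for large $|m|$. This proves Theorem D. ∎
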